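\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def \Z {{\mathbb Z}}
\def \R {{\mathbb R}}
\def \P {{\mathbb P}}
\def \E {{\mathbb E}}
\def \T {{\mathbb T}}
\def \da {\downarrow}
\def \ep {\epsilon}
\def \cp {\mathrm{cap}\,}

\begin{document}

\title{Regions with a Brownian boundary:\\
direct proofs for the heat content and the inradius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg, Bolthausen and den Hollander found the asymptotics of the expected
inradius of the torus $\T^m$, $m\ge2$, cut by a long Brownian path. Their lower
bounds rest on the theory of cover times. We give a short proof from first
principles, in which one Feynman--Kac inequality is applied to linear combinations
of Green functions. For $m=2$, H\"older's inequality takes the place of excursion
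counts, truncation and decoupling, and yields an error term. We also prove their
theorem on the heat content outside a Brownian path directly, without quoting
expansions for the Wiener sausage.

\medskip\noindent
{\it AMS subject classifications.} 60J65, 60J45, 35K05.\\
{\it Key words and phrases.} Brownian motion, inradius, cover time, Green function,
size-biasing, heat content.
\end{abstract}


\section{Introduction and main results}
\label{S.1}

The paper \cite{BBH} contains three theorems about the complement of a Brownian
path, one on its heat content and two on its inradius. Each is reduced there to a
substantial earlier result: the expansions of \cite{LeG1,LeG2,P} for the heat
content, and the cover time estimates of \cite{DPR,DPRZ} for the inradius. Here we
prove all three from textbook facts about Brownian motion. The principal
simplification concerns the inradius in two dimensions.

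The theorems are stated in Sections \ref{S.1.1}--\ref{S.1.2}, and Section
\ref{S.1.3} compares our method with earlier ones. Sections \ref{S.2} and \ref{S.3}
contain the proofs and are independent of each other. Throughout, $\beta$ is Brownian
motion with generator $\Delta$, with law $\P_x$ when started at $x$. The letter $C$
stands for positive constants that depend on $m$ only.


\subsection{Expected heat content}
\label{S.1.1}

Let $K\subset\R^m$ be a compact set of Lebesgue measure $|K|=0$, with hitting time
$\tau=\inf\{u>0\colon\beta(u)\in K\}$. If $K$ is held at temperature $1$ and its
complement starts at temperature $0$, then the temperature at $(x,t)$ is
$\P_x(\tau\le t)$. The heat content is therefore
\begin{equation}
\label{EK}
E_K(t)=\int_{\R^m}\P_x(\tau\le t)\,dx=\E_0\big(|K-\beta[0,t]|\big).
\end{equation}
For $m=3$, let $\mu_K$ be the equilibrium measure of $K$ for the kernel
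$(4\pi|x-y|)^{-1}$, let $\cp(K)$ be its total mass, and put
\begin{gather*}
b_1(K)=\cp(K),\qquad b_2(K)=\frac{\cp(K)^2}{2\pi^{3/2}},\\
b_3(K)=\frac{\cp(K)^3}{(4\pi)^2}-\frac1{8\pi}\iint|x-y|\,\mu_K(dx)\mu_K(dy).
\end{gather*}
A Brownian path in dimension $m\ge2$ is a null set, and we write
$E(s,t)=\E_0(E_{\beta[0,s]}(t))$.

\begin{theorem}[\cite{BBH}]
\label{T1}
Fix $s>0$.\\
\textup{(a)} For $m=2,3$ and $t>0$, $E(s,t)=E(t,s)=(t/s)^{m/2}E(s,s^2/t)$.\\
\textup{(b)} For $m=3$, with $\bar b_j=\E_0(b_j(\beta[0,1]))$,
\[
E(s,t)=\bar b_1\,s\,t^{1/2}+\bar b_2\,s^{1/2}\,t+\bar b_3\,t^{3/2}+O(t^2),
\qquad t\da0.
\]
\textup{(c)} For $m=2$,
\[
E(s,t)=\frac{4\pi s}{\log(1/t)}+O\Big(\frac1{\log^2(1/t)}\Big),\qquad t\da0.
\]
\end{theorem}


\subsection{Expected inradius}
\label{S.1.2}

Now let $\beta$ run on $\T^m=\R^m/\Z^m$. Write $d_s(x)$ for the distance from $x$ to
$\beta[0,s]$, and $\rho(s)=\max_{x\in\T^m}d_s(x)$ for the inradius of
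$\T^m\setminus\beta[0,s]$. For $m\ge3$, let $\kappa_m=4\pi^{m/2}/\Gamma((m-2)/2)$ be
the capacity of the unit ball.

\begin{theorem}[\cite{BBH}]
\label{T2}
For $m\ge3$,
\[
\E_0(\rho(s))=(1+o(1))\left(\frac{m}{(m-2)\kappa_m}\,\frac{\log s}{s}\right)^{1/(m-2)},
\qquad s\to\infty.
\]
\end{theorem}

\begin{theorem}
\label{T3}
For $m=2$ and all large $s$,
\[
e^{-Cs^{1/4}(\log s)^{1/2}}\,e^{-\sqrt{\pi s}}\le\E_0(\rho(s))\le C\,e^{-\sqrt{\pi s}}.
\]
In particular, $s^{-1/2}\log\E_0(\rho(s))\to-\sqrt\pi$ as $s\to\infty$.
\end{theorem}

\noindent
The last assertion is Theorem 3 of \cite{BBH}.


\subsection{Discussion}
\label{S.1.3}

{\bf Inradius: earlier proofs.} In \cite{BBH} the upper bounds use known asymptotics
for the Dirichlet eigenvalue of a torus with a small hole, and the lower bounds are
deduced from \cite{DPR} and \cite{DPRZ}. The hard case is $m=2$, where the plain
second moment method fails. The simplest proof of the required cover time estimate
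that we know of is Schmidt's \cite{Sch}, which builds on \cite{DPRZ,BK}. It converts
time into excursion counts by a concentration estimate, prescribes these counts on a
large number of scales, evaluates the cost by Cram\'er's theorem, and decouples the
counts around two centres to bound a truncated second moment. Much finer results on
the cover time, with much longer proofs, are in \cite{BK,DRZ}, and in \cite{Zh} for
the discrete torus.

\medskip\noindent
{\bf Inradius: the present proof.} None of these four steps is used below. Let $Z$
be the volume of $\{d_s>\ep\}$. For a uniform starting point, translation invariance
gives
\[
\P(\rho(s)>\ep)=\E\big(Z^{-1};\,d_s(0)>\ep\big),
\]
so what is needed is an \emph{upper} bound on $Z$, given that one ball is missed.
For each annulus around that ball we write down two explicit supersolutions. They
bound a positive and a negative exponential moment of the same occupation time, and
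H\"older's inequality makes the occupation time cancel. This shows that
$\P(\rho(s)>\ep)\ge\ep^{o(1)}$ at $\ep=e^{-\sqrt{\pi s}}$, which is all that Theorem
\ref{T3} requires. We do not reprove the almost sure law of \cite{DPRZ}.

Several ideas are borrowed. Lemma \ref{FK} is a Feynman--Kac form of Barta's
eigenvalue inequality \cite{Ba}. Moments of order slightly above one were used for
multiplicative cascades by Kahane and Peyri\`ere \cite{KP}. Estimating them by
subadditivity under a size-biased law is familiar for branching processes \cite{HH};
see \cite{Be} for a related argument, with truncation, for Gaussian multiplicative
chaos. The periodic Green function gives mean hitting times in \cite{DPRZ,Sch}, and
\cite[Chapter I]{Zh} has discrete estimates like Lemma \ref{one}, with the same kind
of trial function. Our contribution is Lemma \ref{key} and the way it is used.

\medskip\noindent
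{\bf Heat content.} The symmetry and scaling argument for Theorem \ref{T1}(a) is the
one in \cite{BBH}. For a fixed set $K$, the expansions in Lemmas \ref{heat3} and
\ref{heat2} are due to Spitzer \cite{Sp}, Le Gall \cite{LeG1,LeG2} and Port \cite{P},
and the identity \eqref{spitzer} goes back to \cite{Sp}. We derive just the terms
that are needed, and control the remainders by the concavity of $E_K$. The remainders
come out uniform in $K$, which justifies averaging over $K=\beta[0,1]$.


\section{Proof of Theorem \ref{T1}}
\label{S.2}

Let $p_t(z)=(4\pi t)^{-m/2}e^{-|z|^2/4t}$, and let $P_t$ be convolution with $p_t$.
We use the following classical facts \cite[Chapters 2--3]{PS}. A point $y\in K$ is
called regular if $\P_y(\tau=0)=1$. Starting from $x\notin K$, the point
$\beta(\tau)$ is a.s.\ regular when $\tau<\infty$, and
\begin{equation}
\label{hunt}
p_t(x-y)=\E_x\big(p_{t-\tau}(\beta(\tau)-y);\,\tau<t\big)\qquad\text{for regular }y.
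\end{equation}
Every point of a non-degenerate planar continuum is regular. For $m=3$, the measure
$\mu_K$ is carried by the regular points, and its potential is $\P_x(\tau<\infty)$.

Since $|K|=0$, the function $E_K$ is continuous and $E_K(0)=0$. It is also concave,
because by time reversal
\[
E_K(t+v)-E_K(t)=\int\P_x\big(\beta[0,v]\cap K\ne\emptyset,\
\beta[v,v+t]\cap K=\emptyset\big)\,dx,
\]
and this is non-increasing in $t$.

\begin{lemma}
\label{heat3}
Let $m=3$, and let $K$ be a compact null set in a closed ball of radius $R$. Then
\[
\big|E_K(t)-b_1(K)t-b_2(K)t^{1/2}-b_3(K)\big|\le CR^4t^{-1/2},\qquad t>0.
\]
\end{lemma}

\begin{proof}
By scaling, we may take $K$ in the unit ball. All terms on the left are then bounded
for $t\le1$, so let $t\ge1$. Write $\mu=\mu_K$, $\gamma=\cp(K)\le4\pi$, and
\[
\phi(x)=\P_x(\tau<\infty)=\int_0^\infty P_u\mu(x)\,du,\qquad
Q_tf(x)=\E_x\big(f(\beta(t));\,\tau\le t\big).
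\]
The operator $Q_t$ is symmetric by time reversal. The Markov property at time $t$
gives
\[
Q_t1=\phi-P_t\phi+Q_t\phi=\int_0^tP_u\mu\,du+Q_t\phi.
\]
Put $F(t)=\langle\phi,Q_t1\rangle$ and
$k(u)=\langle\phi,P_u\mu\rangle=\int P_u\phi\,d\mu$. Integrating the last display
against $1$ and against $\phi$, we find
\begin{align}
E_K(t)&=\gamma t+F(t),\label{spitzer}\\
F(t)&=\int_0^tk(u)\,du+\langle\phi,Q_t\phi\rangle.\label{F}
\end{align}

\noindent$\bullet$ \emph{The first term of \eqref{F}.} Let
$h(u)=\int_u^\infty p_v(0)\,dv=(4\pi^{3/2})^{-1}u^{-1/2}$ and
$\omega(u)=u^{-1/2}\wedge u^{-3/2}$. For $|z|\le2$ we have
$0\le1-e^{-|z|^2/4v}\le1\wedge v^{-1}$. Hence, for all $u>0$,
\begin{equation}
\label{kh}
P_u\phi=\gamma h(u)+O(\omega(u))\ \text{ on }K,\qquad
k(u)=\gamma^2h(u)+O(\omega(u)).
\end{equation}
Since $\int_0^\infty v\,(p_v(0)-p_v(z))\,dv=|z|/8\pi$, Fubini's theorem evaluates
$\int_0^\infty(\gamma^2h-k)\,du$, and \eqref{kh} bounds the part of this integral
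beyond $t$. The result is
\begin{equation}
\label{first}
\int_0^tk(u)\,du=\frac{\gamma^2t^{1/2}}{2\pi^{3/2}}
-\frac1{8\pi}\iint|x-y|\,\mu(dx)\mu(dy)+O(t^{-1/2}).
\end{equation}

\noindent$\bullet$ \emph{The second term of \eqref{F}.} For $v>0$, put
\[
w(x,v)=\int_0^vh(v-u)P_u\mu(x)\,du
=h(v)\int\frac{e^{-|x-y|^2/4v}}{4\pi|x-y|}\,\mu(dy).
\]
The two expressions agree because, for a unit mass at distance $r$ from $x$, both
have Laplace transform $e^{-r\sqrt\lambda}/(16\pi^2r\sqrt\lambda)$. The second
expression shows that $w(x,v)=h(v)+O(\omega(v))$ at regular points, where $\phi=1$.
The first expression, \eqref{hunt}, the strong Markov property and \eqref{kh} then
give, for $x\notin K$,
\begin{align*}
Q_t\phi(x)-\gamma w(x,t)
&=\E_x\big(P_{t-\tau}\phi(\beta(\tau))-\gamma w(\beta(\tau),t-\tau);\,\tau<t\big)\\
&=O\big(\E_x(\omega(t-\tau);\,\tau<t)\big).
\end{align*}
Integrate against $\phi$. As $\langle\phi,w(\cdot,t)\rangle=\int_0^tk(t-u)h(u)\,du$
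and $\int_0^th(t-u)h(u)\,du=(4\pi)^{-2}$, we get
\begin{equation}
\label{second}
\Big|\langle\phi,Q_t\phi\rangle-\frac{\gamma^3}{(4\pi)^2}\Big|
\le C\int_0^t\omega(t-u)\,dH(u),\qquad H(u)=F(u)+u^{1/2}.
\end{equation}
The function $H$ is increasing, vanishes at $0$, and is concave by \eqref{spitzer}.
So $H'\le2H(t)/t$ on $[t/2,t]$, and the integral in \eqref{second} is at most
\[
\omega(t/2)H(t)+\frac{2H(t)}t\int_0^\infty\omega(u)\,du\le\frac{CH(t)}t.
\]
Finally, the hitting probabilities of the unit ball give $\phi(x)\le|x|^{-1}$ and
$Q_t1(x)\le|x|^{-1}\mathrm{erfc}((|x|-1)/(2\sqrt t))$ for $|x|>1$, whence
$H(t)\le Ct^{1/2}$. Now insert \eqref{first} and \eqref{second} into
(\ref{spitzer}--\ref{F}).
\end{proof}

\begin{lemma}
\label{heat2}
Let $m=2$, and let $K$ be a compact connected null set of diameter $\ell>0$. Then
\[
\Big|\frac{4\pi t}{E_K(t)}-\log\frac t{\ell^2}\Big|\le C,\qquad t\ge\ell^2.
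\]
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$. Then $K$ projects orthogonally onto a segment of length
$1$. Lift Lebesgue measure on this segment to a probability measure $\nu$ on $K$, by
choosing the lowest point of each fibre. For $x\in K$,
\[
(4\pi u)^{-1}e^{-1/4u}\le P_u\nu(x)\le(4\pi u)^{-1}\wedge(4\pi u)^{-1/2},
\]
so that $4\pi\int_0^vP_u\nu(x)\,du=\log^+v+O(1)$ for all $v>0$. Integrating
\eqref{hunt} over time, $\nu(dy)$ and $dx$, we obtain
\[
4\pi t=\int_0^t\log^+(t-u)\,E_K'(u)\,du+O(E_K(t)).
\]
For $t\ge1$ we have $0\le\log t-\log^+(t-u)\le\log(t/(t-u))$. The last function
increases in $u$ and has mean $1$ on $[0,t]$, whereas $E_K'$ is non-increasing. By
Chebyshev's integral inequality, replacing $\log^+(t-u)$ by $\log t$ changes the
integral by at most $E_K(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{EK}, $E(s,t)$ is the mean volume of $\beta_1[0,s]-\beta_2[0,t]$ for two
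independent Brownian motions. It is therefore symmetric, and homogeneous of degree
$m/2$ in $(s,t)$. This proves (a), and shows that
\[
E(s,t)=t^{m/2}\,\E_0(E_K(T)),\qquad K=\beta[0,1],\quad T=s/t.
\]
Part (b) follows from Lemma \ref{heat3}, because $R=\max_{u\le1}|\beta(u)|$ has
moments of all orders.

For (c), note that $|\beta(1)|\le\ell\le2R$, so $\ell$ and $\log\ell$ are square
integrable. For large $T$, on the event $\{|\log\ell|\le\frac14\log T\}$, Lemma
\ref{heat2} gives
\[
E_K(T)=\frac{4\pi T}{\log T}+O\Big(\frac{(1+|\log\ell|)\,T}{\log^2T}\Big).
\]
The complementary event has probability $O(1/\log^2T)$, and
$E_K(T)\le C(\ell^2+T)$ always holds by \eqref{EK}. Hence
$\E_0(E_K(T))=4\pi T/\log T+O(T/\log^2T)$, which is (c).
\end{proof}


\section{Proof of Theorems \ref{T2}--\ref{T3}}
\label{S.3}

The law of $\rho(s)$ does not depend on the starting point, so we work under
$\P=\int_{\T^m}\P_x\,dx$. This measure is invariant under translations and under time
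reversal on $[0,s]$. Write $|z|$ for the distance from $z\in\T^m$ to $0$, and put
\[
g(r)=\frac1{2\pi}\log\frac1r\quad(m=2),\qquad
g(r)=\frac{r^{2-m}}{\kappa_m}\quad(m\ge3).
\]
Let $G$ be the Green function of the torus: $\Delta G=1-\delta_0$, $G$ is smooth off
$0$, and $G-g(|\cdot|)$ is bounded. (To construct it, cut off $g(|\cdot|)$ smoothly
outside a small ball, and solve for the smooth correction by Fourier series.) We fix
the additive constant so that, for some $c>0$,
\begin{equation}
\label{G}
0<g(|z|)\le G(z)<g(|z|)+c,\qquad z\ne0.
\end{equation}
For small $\ep>0$, define
\[
a=g(\ep),\qquad A_x=\{d_s(x)>\ep\},\qquad Z=\int_{\T^m}1_{A_x}\,dx,\qquad
q=\P(A_0)=\E(Z).
\]
Since $d_s$ is continuous, $\{\rho(s)>\ep\}=\{Z>0\}$.

\begin{lemma}
\label{FK}
Let $D\subset\T^m$ be open, let $\psi$ be smooth and positive near $\overline D$, and
let $V\in C(\T^m)$ satisfy $V\le-\Delta\psi/\psi$ on $D$. Then
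\[
\E\Big(e^{\int_0^sV(\beta(u))\,du};\ \beta[0,s]\subset D\Big)\le1.
\]
\end{lemma}

\begin{proof}
Write the left-hand side as $\E(W)$. By It\^o's formula,
$\psi(\beta(t))e^{\int_0^tV(\beta(u))\,du}$, stopped on leaving $D$, is a
supermartingale. Hence $\E\big(W\psi(\beta(s))/\psi(\beta(0))\big)\le1$. Time reversal
preserves $W$, so the same bound holds with the ratio inverted. Add the two bounds and
use $x+x^{-1}\ge2$.
\end{proof}

\begin{lemma}
\label{one}
Uniformly in $s>0$ and small $\ep$, $\ \log q=-s/a+O(s/a^2+1/a)$.
\end{lemma}

\begin{proof}
Let $D=\{|z|>\ep\}$. On $\overline D$, the function $\psi=a+c-G$ satisfies
$0<\psi\le a+c$ and $-\Delta\psi=1$. Lemma \ref{FK} gives $q\le e^{-s/(a+c)}$.

Conversely, $f=(1-G/a)^+$ is Lipschitz, takes values in $[0,1]$ and vanishes off $D$.
Moreover,
\[
\|f\|_2\ge\int f\ge1-\frac Ca,\qquad
\|\nabla f\|_2^2=-\frac1a\int\nabla f\cdot\nabla G=\frac1a\int f\le\frac1a.
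\]
Let $\Delta_D$ be the Dirichlet Laplacian on $D$. Jensen's inequality for the
spectral measure of $f$ yields
\[
q=\langle1,e^{s\Delta_D}1\rangle\ge\langle f,e^{s\Delta_D}f\rangle
\ge\|f\|_2^2\,\exp\big(-s\|\nabla f\|_2^2/\|f\|_2^2\big).\qedhere
\]
\end{proof}

From now on $s$ is large, and $\ep$ is tied to $s$ as follows. For $m\ge3$, fix
$\theta\in(0,1]$ and choose $\ep$ so that $s/a=\frac{\theta m}{m-2}\log s$. Then
$s/a^2\to0$, and Lemma \ref{one} gives
\begin{equation}
\label{choice3}
\ep=\left(\frac{\theta m}{(m-2)\kappa_m}\,\frac{\log s}s\right)^{1/(m-2)},\qquad
q\sim e^{-s/a}=s^{-\theta m/(m-2)}.
\end{equation}
For $m=2$, put $L=\sqrt{\pi s}$ and $\ep=e^{-L}$. Then Lemma \ref{one} gives
\begin{equation}
\label{choice2}
s/a=2L,\qquad s/a^2=4\pi,\qquad C^{-1}\ep^2\le q\le C\ep^2.
\end{equation}


\subsection{Upper bound}

If $\rho(s)>\ep$, then $\{d_s>\ep\}$ contains an open ball of radius
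$\rho(s)-\ep\le\sqrt m/2$, and hence a cube of side $(\rho(s)-\ep)/\sqrt m$. Thus
$\rho(s)\le\ep+\sqrt m\,Z^{1/m}$ in all cases, and by Jensen's inequality
\[
\E(\rho(s))\le\ep+\sqrt m\,q^{1/m}.
\]
For $m=2$ the right-hand side is at most $C\ep$, by \eqref{choice2}. For $m\ge3$ and
$\theta=1$ it equals $(1+o(1))\ep$, by \eqref{choice3}. These are the upper bounds in
both theorems.


\subsection{Lower bound for $m\ge3$}

Let $\theta<1$ and $r=\ep\log^2s$. Suppose that $|y|>r$, and let
$D=\{z\colon|z|\wedge|z-y|>\ep\}$. Every point is at distance at least $r/2$ from $0$
or from $y$. So \eqref{G} shows that
\[
\psi(z)=a'-G(z)-G(z-y),\qquad a'=a+g(r/2)+2c,
\]
satisfies $0<\psi\le a'$ and $-\Delta\psi=2$ on $\overline D$. Since
$a'/a=1+O(1/\log^2s)$ and $s/a=O(\log s)$, Lemma \ref{FK} gives
\[
\P(A_0\cap A_y)\le e^{-2s/a'}=(1+o(1))\,q^2.
\]
Because $\theta<1$, we have $r^m=o(q)$ by \eqref{choice3}. Consequently
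\[
\E(Z^2)=\int_{\T^m}\P(A_0\cap A_y)\,dy\le Cr^mq+(1+o(1))\,q^2=(1+o(1))\,q^2.
\]
By Cauchy--Schwarz, $\P(Z>0)\to1$, and so $\E(\rho(s))\ge(1-o(1))\ep$. Letting
$\theta\uparrow1$ completes the proof of Theorem \ref{T2}.\qed


\subsection{Lower bound for $m=2$}

For $\ep<r\le1$, let $S_r=\{y\in\T^2\colon r/2<|y|\le r\}$. The variable $X_r$ in the
next lemma will be a weighted occupation time at distance of order $r$ from $0$.

\begin{lemma}
\label{key}
For each $r\in(\ep,1]$ there is a random variable $X_r$ such that, for all $y\in S_r$
and $\eta\in(0,1)$,
\begin{align}
\E\big(e^{X_r};\,A_0\cap A_y\big)&\le C\ep^2,\label{plus}\\
\E\big(e^{-\frac\eta{1-\eta}X_r};\,A_0\big)&\le C\ep^2\,(\ep/r)^{2\eta}.\label{minus}
\end{align}
\end{lemma}

\begin{proof}
Fix a smooth probability density $\chi$ on $\R^2$ supported in
$\{\frac14<|z|<\frac12\}$. Regard $\chi_r=r^{-2}\chi(\cdot/r)$ as a density on $\T^2$,
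and put $G_r=G*\chi_r$. This function is smooth and positive, and
$\Delta G_r=1-\chi_r$. There is an absolute constant $M\ge1\vee c$ such that
\begin{align}
\big|G_r(z)-g(|z|\vee r)\big|&<M,\label{M1}\\
\big|G(z)+G(z-y)-G_r(z)-g(|z|\wedge|z-y|)\big|&<M,\qquad y\in S_r,\ z\ne0,y.\label{M2}
\end{align}
For \eqref{M1}, use \eqref{G}. If $|z|\ge r$, then $|z-x|$ is within a factor $2$ of
$|z|$ for $x$ in the support of $\chi_r$. If $|z|<r$, then
$\int\big|\log(|z-x|/r)\big|\chi_r(x)\,dx\le C$, since $\chi_r\le Cr^{-2}$. The bound
\eqref{M2} follows, after enlarging $M$, because $|z|\vee|z-y|$ is within a factor $4$
of $|z|\vee r$. Define
\[
b=a-g(r)=\frac1{2\pi}\log\frac r\ep\in(0,a],\qquad
X_r=\frac1{b+2M}\int_0^s\chi_r(\beta(u))\,du.
\]
Note that, by \eqref{choice2} and the inequality $1/(a-v)\ge1/a+v/a^2$,
\begin{equation}
\label{convex}
e^{-s/(a-v)}\le\ep^2e^{-4\pi v},\qquad -\infty<v<a.
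\end{equation}

\noindent$\bullet$ \emph{Proof of \eqref{plus}.} Take
$D=\{z\colon|z|\wedge|z-y|>\ep\}$ and
\[
\psi(z)=a+M-G(z)-G(z-y)+G_r(z),\qquad-\Delta\psi=1+\chi_r.
\]
By \eqref{M2}, on $\overline D$ we have $0<\psi\le a+2M$, and $\psi\le b+2M$ wherever
$\chi_r>0$. So Lemma \ref{FK} applies with
\[
V=\frac1{a+2M}+\frac{\chi_r}{b+2M}.
\]
It bounds the left-hand side of \eqref{plus} by $e^{-s/(a+2M)}$, which is at most
$C\ep^2$ by \eqref{convex}.

\medskip\noindent$\bullet$ \emph{Proof of \eqref{minus}.} Take $D=\{|z|>\ep\}$ and
\[
\psi=(1-\eta)\big[a+4M-G\big]+\eta\big[g(r)+4M-G_r\big],\qquad
-\Delta\psi=1-\eta\chi_r.
\]
Both brackets are positive on $\overline D$, by \eqref{G} and \eqref{M1}, and so
$0<\psi\le a-\eta b+4M$ there. Where $\chi_r>0$ we have
$G\le g(r/4)+c\le g(r)+2M$, and hence $\psi\ge(1-\eta)(b+2M)$. So Lemma \ref{FK}
applies with
\[
V=\frac1{a-\eta b+4M}-\frac\eta{1-\eta}\,\frac{\chi_r}{b+2M}.
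\]
Together with \eqref{convex}, it bounds the left-hand side of \eqref{minus} by
$C\ep^2e^{-4\pi\eta b}=C\ep^2(\ep/r)^{2\eta}$.
\end{proof}

Write $\widehat\E=\E(\,\cdot\mid A_0)$ and $Z_r=\int_{S_r}1_{A_y}\,dy$. H\"older's
inequality, Lemma \ref{key} and $q\ge C^{-1}\ep^2$ give
\[
\widehat\E(Z_r^\eta)
\le\Big[\widehat\E\big(Z_re^{X_r}\big)\Big]^\eta
\Big[\widehat\E\big(e^{-\frac\eta{1-\eta}X_r}\big)\Big]^{1-\eta}
\le Cr^{2\eta}(\ep/r)^{2\eta(1-\eta)}\le C\ep^{2\eta(1-\eta)}.
\]
Now $Z\le\pi\ep^2+\sum_rZ_r$, where the sum runs over the $O(L)$ radii
$r=2^{-j}\in(\ep,1]$. Since $x\mapsto x^\eta$ is subadditive,
\begin{equation}
\label{frac}
\widehat\E(Z^\eta)\le CL\,\ep^{2\eta(1-\eta)}.
\end{equation}
On each event $A_x$ we have $Z>0$, and $1_{\{Z>0\}}=\int_{\T^2}Z^{-1}1_{A_x}\,dx$.
Translation invariance, Jensen's inequality and \eqref{frac} therefore give
\[
\P(\rho(s)>\ep)=q\,\widehat\E(Z^{-1})
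\ge q\,\big[\widehat\E(Z^\eta)\big]^{-1/\eta}
\ge C^{-1}(CL)^{-1/\eta}e^{-2\eta L}.
\]
The constants do not depend on $\eta$. Choosing $\eta=(\log L/L)^{1/2}$, we arrive at
\[
\E(\rho(s))\ge\ep\,\P(\rho(s)>\ep)\ge e^{-L-C\sqrt{L\log L}}.
\]
As $L=\sqrt{\pi s}$, this completes the proof of Theorem \ref{T3}.\qed


\end{document}
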